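\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}

\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Almost-Simple Knots \\and\\ a Rotation of the Heegaard Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker proved that Hedden's knot $T_L$ in the lens space $L(p,q)$ has an integral surgery to the Poincar\'e homology sphere whenever it is homologous to the dual of a type VII Berge knot. We give a direct proof. The hypothesis makes the gluing map of $L(p,q)$ a rotation of a flat torus through $5\pi/3$, and this rotation Seifert fibers the surgered manifold with multiplicities $2$, $3$, and $5$.
\end{abstract}
\maketitle

For coprime $p>q>0$, the standard Heegaard diagram of $L(p,q)$ consists of the torus $\Sigma=\R^2/\Z^2$ and the images $\alpha$ and $\beta_0$ of the lines spanned by $u=(1,0)$ and $v=(q,p)$. Two basepoints $z,w$ in a genus one diagram specify a knot: for each curve, join $z$ to $w$ by an arc that misses the curve, and push this arc into the solid torus in which the curve bounds a disk. Basepoints next to the origin in the directions $\pm(u+v)$ give the simple knot $K(p,q,q+1)$ of \cite{rasmussen}, on the left of Figure~\ref{fig:local}. Hedden's \emph{almost-simple} knots \cite{hedden} are obtained by isotoping $\beta_0$ in a small disk about the origin so that it crosses $\alpha$ there three times, and placing one basepoint in each of the two bigons. There are two ways to do this. For $T_L$, in the center of Figure~\ref{fig:local}, the curve entering the disk from the direction $v$ meets the three crossings from right to left. The other order gives $T_R$. Thus $T_L$ is the one homologous to $K(p,q,q+1)$, while $T_R$ is homologous to $K(p,q,q-1)$; see \cite[\S5]{baker2} for these conventions.

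\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\begin{scope}
\draw[gray] (0,0) circle (2);
\draw[red,thick] (-2.4,0)--(2.4,0) node[right]{$\alpha$};
\draw[blue,thick] (300:2.4)--(120:2.4) node[above]{$\beta_0$};
\fill (60:0.8) circle (2pt) node[right]{$z$};
\fill (240:0.8) circle (2pt) node[left]{$w$};
\node at (0,-2.8) {$K(p,q,q+1)$};
\end{scope}
\begin{scope}[xshift=6.2cm]
\draw[gray] (0,0) circle (2);
\draw[red,thick] (-2.4,0)--(2.4,0);
\draw[blue,thick] (120:2.4)--(120:2) .. controls (-0.7,1.25) and (1.4,1.5) .. (1.4,0)
  arc (0:-180:0.7) arc (0:180:0.7) .. controls (-1.4,-1.5) and (0.7,-1.25) .. (300:2)--(300:2.4);
\fill (-0.9,0.28) circle (2pt) node[right]{$z$};
\fill (0.9,-0.28) circle (2pt) node[left]{$w$};
\node at (0,-2.8) {$T_L$};
\end{scope}
\begin{scope}[xshift=12.4cm]
\fill[gray!15] (0,0) circle (1);
\draw[gray] (0,0) circle (2);
\draw[red,thick] (-2.4,0)--(2.4,0);
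\draw[blue,thick] (-1,0)--(1,0);
\draw[blue,thick] plot[domain=1:2,samples=80] ({\x*cos(300*(\x-1))},{\x*sin(300*(\x-1))}) -- (300:2.4);
\draw[blue,thick] plot[domain=1:2,samples=80] ({-\x*cos(300*(\x-1))},{-\x*sin(300*(\x-1))}) -- (120:2.4);
\fill (0,0.5) circle (2pt) node[right]{$z$};
\fill (0,-0.5) circle (2pt) node[left]{$w$};
\node at (0,-2.8) {$\alpha$ and $h(\alpha)$, with $D$ shaded};
\end{scope}
\end{tikzpicture}
\caption{}
\label{fig:local}
\end{figure}

The class of $K(p,q,q+1)$ contains the dual of a Berge knot of type VII \cite{berge} precisely when $q^2+q+1\equiv 0 \pmod p$. Under this condition Rasmussen found an L-space homology sphere surgery on $T_L$, and for small $p$ he identified it as the Poincar\'e sphere $P^3$ \cite[\S5]{rasmussen}. The general statement formed part of a conjecture of Greene \cite{greene} and was proved by Baker \cite{baker}, who revisited the argument in \cite[\S5]{baker2}. Baker begins in $S^3$ with Berge's surgeries on curves in the fiber of a trefoil, and then performs surgery on the trefoil as well. He identifies the resulting dual knot by knot Floer homology \cite{rasmussen,hedden,ghiggini}, indicates how one could instead follow meridional disks, and recasts the construction in terms of bandings. Each version rests on knowing the lens spaces and dual knots that Berge's surgeries produce.

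Here we read the surgered manifold directly from the congruence. The idea that the dual of $T_L$ is a curve on a genus one page is Baker's, and the handle attachment in the middle of our proof is Berge's doubly primitive construction, as used in \cite{baker}. What we add is that a single rotation of $\Sigma$ supplies both the diagram of $T_L$ and a Seifert fibration of the surgery. This removes the need for Floer homology, for Berge's description of the type VII surgeries, and for any passage through $S^3$. The one result we quote is classical: a Seifert fibered integral homology sphere with exactly three exceptional fibers, of multiplicities $2$, $3$, and $5$, is homeomorphic to $P^3$ \cite[\S12]{seifert}.

\begin{thm}
Suppose that $T_L\subset L(p,q)$ lies in the homology class of the dual of a type VII Berge knot, that is, $q^2+q+1\equiv 0\pmod p$. Then some integral surgery on $T_L$ yields $P^3$.
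\end{thm}

\begin{proof}
Put $\omega=e^{2\pi i/3}$, and identify $\R^2$ real-linearly with $\C$ so that $u$ is a positive real number and $v=\omega u$. Take $u$ large enough that the disk $\Delta=\{|x|\le 2\}$ embeds in $\Sigma$ and meets each of $\alpha$ and $\beta_0$ only in a diameter. The lattice $\Z^2$ has basis $u$ and $u'=(v-qu)/p$, and $\omega^2=-1-\omega$ gives
\[
\omega u=qu+pu',\qquad \omega u'=-\frac{q^2+q+1}{p}\,u-(q+1)u'.
\]
By hypothesis these coefficients are integers. Hence multiplication by $-\omega=e^{5\pi i/3}$ is a rotation $\rho$ of $\Sigma$ of order $6$, and $\rho(\alpha)=\beta_0$. Let $h\colon\Sigma\to\Sigma$ be the identity on $D=\{|x|\le1\}$, equal $\rho$ outside $\Delta$, and in between rotate the circle of radius $r$ through the angle
\[
\theta(r)=\tfrac{5\pi}{3}(r-1),\qquad 1\le r\le 2 .
\]
The curve $h(\alpha)$, on the right of Figure~\ref{fig:local}, agrees with $\beta_0$ outside $\Delta$. It enters $\Delta$ at $2\omega$ and crosses $\alpha$ at $8/5$, then along the segment $[-1,1]$, and then at $-8/5$. A small isotopy makes the middle crossing a transverse point, and the two bigons contain $z=i/2$ and $w=-i/2$. So $(\Sigma,\alpha,h(\alpha),z,w)$ is a diagram of $T_L$.

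Let $Y$ be the open book with page $F=\Sigma-\operatorname{int}D$ and monodromy $h$. That is, $Y$ is $F\times[0,1]$ with $(x,1)$ glued to $(h(x),0)$ and with $\{x\}\times[0,1]$ collapsed for each $x\in\bdry F$. We claim that $Y$ is an integral surgery on $T_L$. Cutting $F$ along the arc $a=\alpha\cap F$ leaves an annulus; let $c$ be its core, placed on the page $F\times\{\frac12\}$. Surgery on $c$ with the page framing amounts to attaching a $2$--handle along $c$ to each of the halves $F\times[0,\frac12]$ and $F\times[\frac12,1]$ of $Y$ and regluing. Call the enlarged halves $V$ and $V'$. The dual knot is the union of the cocores $t$ and $t'$ of the two handles.

Cutting $V$ along the disk $a\times[0,\frac12]$ leaves a thickened annulus with a $2$--handle attached along its core. This is a ball in which $t$ is an unknotted arc. So $V$ is a solid torus with that disk as a meridional disk. Its boundary consists of $F\times\{0\}$ and the disk obtained by compressing $F\times\{\frac12\}$ along $c$, in which $a\times\{\frac12\}$ separates the two ends of $t$. Identifying this last disk with $D$, we may therefore take $\bdry V=\Sigma$, with meridian $\alpha$ and with $\bdry t=\{z,w\}$. Being unknotted in the ball, $t$ is then a pushed-in arc of $\Sigma-\alpha$. The reflection $(x,s)\mapsto(x,1-s)$ gives the same description of $(V',t')$. The gluing map $\bdry V'\to\bdry V$ is the identity on $D$ and is $h$ on $F$, so it is $h$. Thus $t\cup t'$ has the diagram $(\Sigma,\alpha,h(\alpha),z,w)$ and is $T_L$. An integral surgery is undone by an integral surgery on the dual knot, which proves the claim.

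It remains to recognize $Y$. It is a homology sphere, because $H_1(Y)$ is the cokernel of $h_*-1$ on $H_1(F)=\Z^2$, and this map is multiplication by the unit $-\omega-1=\omega^2$. The part of $Y$ over $\Sigma-\operatorname{int}\Delta$ is the mapping torus of $\rho$, so the segments $\{x\}\times[0,1]$ join up into the fibers of a Seifert fibration. For $k=1,2,3$ the rotation $\rho^k$ has $|(-\omega)^k-1|^2=1,3,4$ fixed points on $\Sigma$, of which only the origin lies in $\Delta$. The orbits outside $\Delta$ with fewer than six points are therefore one of size $3$ and one of size $2$, and they give exceptional fibers of multiplicities $2$ and $3$. The rest of $Y$, over the annulus $1\le r\le 2$, is identified with the solid torus $S^1\times D^2$ by
\[
(re^{i\phi},s)\longmapsto\bigl(e^{i(\phi+s\theta(r))},\ (r-1)e^{2\pi i s}\bigr).
\]
A fiber on its boundary consists of six segments, each advancing through $5\pi/3$ in the $S^1$ factor, so it winds five times around the solid torus. The fibration thus extends over $Y$ with a third exceptional fiber, of multiplicity $5$. Hence $Y\cong P^3$.
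\end{proof}

The handle attachment used nothing about $h$ except that it fixes $D$ pointwise, so the angle $5\pi/3$ may be changed by any multiple of $2\pi$. With $-\pi/3$ the diagram becomes that of $K(p,q,q+1)$, the third multiplicity becomes $1$, and $Y$ is $S^3$. In this way the same argument recovers Berge's surgery on the simple knot.

\end{document}
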